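\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\title[Fick's law without chaos]{Fick's law for a planar Lorentz model without chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct periodic billiards in the plane, made of flat mirrors only, which have zero entropy and obey Fick's law. The table is fixed and no low density limit is taken. Between two mass reservoirs the stationary state is in local equilibrium with a linear profile, and the conductivity is given by an absolutely convergent Green--Kubo formula. Correlations decay at a stretched exponential rate and the trajectories converge to Brownian motion. Such tables are obtained from any periodic array of polygons lying inside the cells, by adding mirrors of arbitrarily small total length per cell. The added mirrors are countably many and accumulate on the cell boundaries.
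\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fick's law relates the stationary mass current to the gradient of the density,
\begin{equation}\label{FL}
J=-D\nabla\varrho .
\end{equation}
To derive a law of this kind from mechanics one has to explain why a deterministic motion loses memory \cite{BLR}. For the Lorentz model, a gas of independent particles reflected by fixed obstacles, two explanations have been made rigorous.

The first is chaos. In a periodic array of dispersing obstacles with finite horizon the trajectories converge to Brownian motion \cite{BS}, and the stationary state between reservoirs has a linear profile \cite{DN}. The proofs rest on exponential instability.

The second is disorder. Among dilute random obstacles a particle seldom meets the same obstacle twice, and its motion is close to a Markov process \cite{G,BBS}. Basile, Nota, Pezzotti and Pulvirenti \cite{BNPP} derived \eqref{FL} in this way, in a limit where the radius of the obstacles vanishes while the slab contains a slowly growing number of mean free paths. Longer scales are reached in \cite{LT,LT2}, again with vanishing obstacles. For lattice models in high dimension see \cite{L,EGH}.

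Whether chaos or disorder is necessary has long been debated \cite{Ga,DC,CCFV}. The natural test is a periodic planar billiard with flat walls. It has no disorder, and reflections on flat walls produce no exponential instability \cite{BKM}. Simulations show normal diffusion in some polygonal channels and anomalous diffusion in others \cite{ARV,SL}. The periodic wind-tree model, which has been analysed rigorously, is anomalous \cite{DHL}. We know of no proof of Fick's law for a planar billiard with flat walls.

In this paper we give such a proof. We start from an arbitrary finite family of polygons inside the unit square. Near the boundary of the square we add disjoint straight mirrors, which become shorter as they approach the boundary and whose total length is as small as we like. We then repeat the square periodically. For almost every choice of the added mirrors, the resulting billiard has zero entropy, satisfies the invariance principle, and obeys \eqref{FL} with the Green--Kubo coefficient. The only limit in the statement is that of a wide slab.

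Our tables have infinitely many mirrors per cell, and the proof uses this in an essential way. We do not settle the question for a finite polygon, nor do we treat Poisson obstacles of a single size at fixed density.

The idea is to use the linear Boltzmann equation as a bridge, as in \cite{BNPP}, but at infinitely many scales of the same table. The mirrors come in generations. Up to a very long time, the generations after the $k$-th act as a Boltzmann collision term supported in a thin neighbourhood of the cell boundaries. This neighbourhood is connected, and the particle crosses it whenever it changes cell. The corresponding Markov process therefore mixes at a rate which does not depend on the first $k$ generations, however they are placed. It mixes long before the approximation of the previous level breaks down. The successive approximations thus overlap and cover all times, and their diffusion coefficients converge so fast that the limit cannot vanish.

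Several ingredients have precedents. The comparison with the Boltzmann process is Gallavotti's argument \cite{G}, with explicit bounds on the bad events as in \cite{BNPP}. Two trajectories are used to pass to a typical configuration, as in \cite{BBS,T}. The view of a fine structure as a random reflection law is developed in \cite{F}, and constructions by rapidly converging approximations go back to \cite{AK}. Smooth systems with zero entropy that satisfy the central limit theorem were constructed, by other methods, in \cite{DDKN,DFK,RA}.

Section \ref{sec2} describes the tables and states the results. In Section \ref{sec3} we deduce the theorems from three propositions and a geometric lemma. The Markov processes are studied in Section \ref{sec4}, and their comparison with the billiard is carried out in Section \ref{sec5}.

\section{The model and main results}\label{sec2}

Let $\Gamma\subset\R^2$ be the grid of points having an integer coordinate, and let $r(x)$ be the distance from $x$ to $\Gamma$. Periodic objects are identified with their images on $\TT=\R^2/\Z^2$. Fix $\mu>0$ and $d_0,\delta\in(0,\frac12]$. Fix also a periodic family $\K$ of closed segments contained in $\{r>d_0\}$, finitely many per cell, any two of which have at most one common point. For instance, $\K$ may consist of the sides of some polygons, or be empty.

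Put $B=1000$ and
\begin{gather*}
d_k=d_0(2B)^{-k},\qquad U_k=\{r<d_k\}\qquad (k\ge0),\\
\delta_k=\delta^{B^{k-1}},\qquad W_k=\{d_k\le r\le d_{k-1}\}\qquad (k\ge1).
\end{gather*}
The \emph{needles} of generation $k$ are segments of length $\delta_k$ whose centres $c\in\TT$ and directions $\alpha\in[0,\pi)$ form a Poisson process of intensity $\mu\delta_k^{-1}dc\,d\alpha$. The generations are independent. We discard every needle that meets another needle of its generation, and we intersect the others with $W_k$. The resulting segments are the \emph{mirrors} of generation $k$. Almost surely all these mirrors are disjoint from each other and from $\K$, and they accumulate only on $\Gamma$.

The table consists of $\K$ and of all the generations. The randomness serves only to choose the content of one cell. We write $\EE$ for the expectation over this choice.

Let $\omega_k$ be the finite table made of $\K$ and the first $k$ generations, and let $N_k$ be its number of segments per cell. Let $\ell_k$ be the length per cell of generation $k$. For $k\ge1$,
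\begin{equation}\label{moments}
\EE N_k^2\le C\delta_k^{-2},\qquad \EE \ell_k\le4\pi\mu\,(d_{k-1}-d_k).
\end{equation}
So the added mirrors have mean total length at most $4\pi\mu d_0$ per cell. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{typical}
N_k\le\delta_k^{-2},\qquad \ell_k\le k^2d_{k-1}\qquad\text{for all large }k .
\end{equation}

A particle moves with velocity $v=(\cos\theta,\sin\theta)$ and is reflected specularly on both sides of each segment. The Liouville measure is $dm=dx\,d\theta/2\pi$. Its flux through a curve of length $\ell$, counting both directions, is $2\ell/\pi$.

Let $\M$ be the set of states $z=(x,v)$ with $x\in\Gamma\subset\TT$ and $v$ transversal to $\Gamma$. It consists of four rectangles in the coordinates position and angle. Let $\nu$ be the flux measure on $\M$, divided by its total mass $4/\pi$. Let $\kappa(z)\in\{\pm e_1,\pm e_2\}$ be the unit normal to $\Gamma$ on the side to which $v$ points. This is the change of cell at the crossing $z$.

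The billiard in $\omega_k$ has a return map $F_k$ on $\M$ which preserves $\nu$. The set of states whose passage through the cell, in $\omega_k$, meets a later mirror has measure at most $\frac12\sum_{j>k}\ell_j$, and this tends to zero. Hence almost every passage in the full table has finitely many reflections and defines a return map $F$, which agrees with $F_k$ for large $k$. The map $F$ preserves $\nu$, and reversal of the velocity conjugates it to its inverse.

Let $\tau$ be the return time and let $\A\subset\TT\times S_1$ be the union of all passages. This is the phase space accessible to particles coming from other cells, and we restrict the motion to it. We set
\[
\phi=m(\A),\qquad \bar\tau=\int\tau\,d\nu=\frac\pi4\,\phi .
\]

Our first result concerns the equilibrium dynamics. We denote by $\|\cdot\|$ the Lipschitz norm, including the supremum, taken on each of the four rectangles of $\M$.

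\begin{theorem}\label{th1}
For almost every table the following statements hold.
\begin{itemize}
\item[(i)] The Kolmogorov--Sinai entropy of $(F,\nu)$ is zero.
\item[(ii)] There is $C<\infty$ such that, for all Lipschitz $f,g$ and all $n\ge0$,
\[
\Big|\int f\,(g\circ F^n)\,d\nu-\int f\,d\nu\int g\,d\nu\Big|\le C\|f\|\,\|g\|\,e^{-n^{1/100}} .
\]
\item[(iii)] The Green--Kubo matrix
\begin{equation}\label{GK}
D=\frac{\Sigma}{2\bar\tau},\qquad \Sigma=\sum_{n\in\Z}\int\kappa\otimes(\kappa\circ F^n)\,d\nu,
\end{equation}
is positive definite. Let $X(t)\in\R^2$ be the position of a particle whose initial state has any probability density on $\A$. As $\lambda\to\infty$, the process $\lambda^{-1/2}X(\lambda t)$ converges in law to Brownian motion with covariance $2Dt$.
\end{itemize}
\end{theorem}

We now put the slab $(0,L)\times\R$, with $L$ an integer, in contact with two reservoirs. A \emph{stationary solution} is a bounded function $f$ of the accessible states in the slab which is constant along trajectories and satisfies
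\begin{equation}\label{BC}
f=\rho_1\ \text{ if }x_1=0,\ v_1>0,\qquad f=\rho_2\ \text{ if }x_1=L,\ v_1<0 .
\end{equation}
Its current through the line $x_1=j$, for $j=0,\dots,L$, is
\[
J_L=\frac1{2\pi}\int_0^1dx_2\int_{S_1}d\theta\ v_1f((j,x_2),v).
\]

\begin{theorem}[\textbf{Fick's law}]\label{th2}
For almost every table and every $L$ there is a stationary solution $f_L$, unique up to null sets. For $u\in(0,1)$ and $g\in L^1(\A)$, viewed as a function on the cell $(0,1)^2$,
\begin{equation}\label{LE}
\lim_{L\to\infty}\int_\A g(x,v)\,f_L(x+\lfloor uL\rfloor e_1,v)\,dm=\big(\rho_1(1-u)+\rho_2u\big)\int_\A g\,dm .
\end{equation}
The current does not depend on $j$, and with $D$ given by \eqref{GK},
\begin{equation}\label{FICK}
J_L=-\phi\,D_{11}\,\frac{\rho_2-\rho_1}{L}\Big(1+O\Big(\frac{(\log L)^{40}}{L}\Big)\Big).
\end{equation}
\end{theorem}

Taking $g=1$ in \eqref{LE}, we see that the mass per cell is asymptotically $\varrho=\phi\,(\rho_1(1-u)+\rho_2u)$. Thus \eqref{FICK} is the component of \eqref{FL} across the slab. For general $g$, formula \eqref{LE} says that each cell is close to equilibrium at the local density. The solution $f_L$ is also attracting: a solution with any initial datum equals $f_L$ at a given state once $t$ exceeds the backward exit time of that state.

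No parameter is assumed small in these theorems. When the added mirrors fill the cell and are all short, we recover the coefficient of \cite{BNPP}. Let
\begin{equation}\label{L}
\LL f(\theta)=\frac\mu2\int_0^{2\pi}\sin\frac\beta2\,\big[f(\theta+\beta)-f(\theta)\big]\,d\beta
\end{equation}
be the linear Boltzmann operator, which is the same for needles and for hard disks.

\begin{theorem}\label{th3}
Let $\K=\emptyset$ and $d_0=\frac12$. As $\delta\to0$, in probability,
\[
\phi\to1,\qquad D\to\Big(\frac1{4\pi}\int_{S_1}v\cdot(-\LL)^{-1}v\,d\theta\Big)\mathrm{Id}=\frac{3}{16\mu}\,\mathrm{Id}.
\]
\end{theorem}

Here the limit $L\to\infty$ has been taken before the low density limit.

\section{Proofs}\label{sec3}

We first introduce the Markov processes that approximate the billiard. Fix $k\ge0$ and $\omega_k$. The \emph{Boltzmann process of level $k$} moves freely and is reflected by the segments of $\omega_k$. In addition, while it is in $U_k$, it is deflected by an angle $\beta\in(0,2\pi)$ at rate $\frac\mu2\sin\frac\beta2\,d\beta$, as in \eqref{L}. We call these deflections \emph{collisions}. Their total rate is $2\mu$.

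This process preserves $m$ and is invariant under time reversal. Its crossings of the grid, $z_0,z_1,\dots$ at times $0=t_0<t_1<\dots$, form a Markov chain with kernel $P_k$. Since $\nu$ is the normalized flux of $m$, the chain started from $\nu$ is stationary, and its path up to $t_n$ has the same law as the reversed path. We write $\sE_k$ for the corresponding expectation. If the next crossing is undefined, we restart the chain from $\nu$. This affects only a null set of initial states.

The relation between $m$ and its flux gives three bounds for the path up to time $t_n$:
\begin{equation}\label{flux}
\begin{aligned}
&\sE_k\,t_n\le n,\\
&\sE_k\,\#\{\text{crossings of a given curve of length }\ell\}\le n\ell/2,\\
&\sE_k\,\#\{\text{collisions with outgoing state in }E\}\le2\mu n\,m(E).
\end{aligned}
\end{equation}
The first two hold also for the billiard in $\omega_k$.

Let $b_k=C_0B^{40k}$, where $C_0$ is a large constant depending only on $\mu$ and $d_0$. The constants in the next three propositions depend only on $\mu$ and $d_0$ as well.

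\begin{proposition}\label{prop:mix}
The following hold for every $\omega_k$.
\begin{itemize}
\item[(i)] For bounded $f$ we have $\|P_k^nf-\int f\,d\nu\|_\infty\le4\|f\|_\infty e^{-n/2b_k}$.
\item[(ii)] The matrix $\Sigma^k=\sum_{n\in\Z}\sE_k[\kappa(z_0)\otimes\kappa(z_n)]$ satisfies $\Sigma^k\ge c\,b_k^{-1}\,\mathrm{Id}$.
\item[(iii)] Let $k=k(n)$ be such that $b_k\le n^{1/10}$ and $\Sigma^k$ converges to a matrix $\Sigma$. Then, at level $k(n)$, the process $n^{-1/2}\sum_{1\le i\le nt}\kappa(z_i)$, linearly interpolated, converges in law to Brownian motion with covariance $\Sigma t$.
\end{itemize}
\end{proposition}

For the slab we put $\xi=\kappa\cdot e_1$, and we write $\int_\pm$ for the integral with respect to $\nu$ over $\{\xi=\pm1\}$. Column $j$ is the strip $(j-1,j)\times\R$. Suppose the particle is in column $j$ just after the crossing $z$. Let $h_j(z)$ be the probability that it reaches column $L+1$ before column $0$, so that $h_0=0$ and $h_{L+1}=1$. By stationarity,
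\[
\int h_j(z)\,d\nu=\int h_{j+\xi(z)}(z)\,d\nu\qquad(1\le j\le L).
\]
This says that the \emph{transmission}
\begin{equation}\label{T}
T_L^k=\int_+h_{j+1}-\int_-h_j
\end{equation}
does not depend on $j\in\{0,\dots,L\}$. In particular $T_L^k=\int_+h_1$. The same definitions and identities apply to the true billiard, for which $h_j$ is an indicator function. We denote its transmission by $T_L$.

\begin{proposition}\label{prop:slab}
At level $k$, the mean number of steps needed to leave the slab is at most $Cb_k(L+b_k)^2$, from any initial state. Moreover
\[
\big|(L+1)T_L^k-\tfrac12\Sigma^k_{11}\big|\le Cb_kT_L^k .
\]
\end{proposition}

The next proposition links these processes to the mechanical system. An \emph{$n$-step functional} is a measurable function $\Phi$ of the trajectory up to time $t_n$, with $|\Phi|\le1$. We write $\nu(\Phi)$ for its mean in the full table, when the initial state has law $\nu$.

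\begin{proposition}\label{prop:kin}
For $k\ge0$, $n\ge1$ and every $n$-step functional $\Phi$,
\[
\EE\Big[\big(\nu(\Phi)-\sE_k\Phi\big)^2\,\Big|\,\omega_k\Big]\le Cn^{10}(N_k+1)^3\,\delta_{k+1}^{1/21}.
\]
\end{proposition}

Propositions \ref{prop:mix} and \ref{prop:slab} are proved in Section \ref{sec4}, and Proposition \ref{prop:kin} in Section \ref{sec5}.

\begin{corollary}\label{cor}
For each $k$ let $\mathcal F_k$ be a non-random family of at most $\delta_k^{-10}$ functionals, each of at most $\delta_k^{-1}$ steps. Almost surely, for all large $k$,
\[
|\nu(\Phi)-\sE_k\Phi|\le\delta_k^{10}\qquad\text{for all }\Phi\in\mathcal F_k .
\]
\end{corollary}

\begin{proof}
We have $\delta_{k+1}=\delta_k^{1000}$. On the event $N_k\le\delta_k^{-2}$, the bound of Proposition \ref{prop:kin} is therefore at most $C\delta_k^{31}$. By Chebyshev's inequality, the conditional probability that some $\Phi\in\mathcal F_k$ violates the claim is at most $C\delta_k$. We conclude by \eqref{typical} and the Borel--Cantelli lemma.
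\end{proof}

The mixing time $b_k$ grows exponentially in $k$, while the time $\delta_k^{-1}$ covered by the corollary grows doubly exponentially. We shall use two choices of level. For large $n$ set
\[
k'(n)=\max\{k:\ b_k\le\sqrt n\},\qquad k''(n)=\min\{k\ge1:\ \delta_k\le1/n\}.
\]
Then
\begin{equation}\label{levels}
\delta_{k'(n)}\le\exp(-cn^{1/80}),\qquad b_{k''(n)}\le C(\log n)^{40}.
\end{equation}
In the first bound $c>0$ does not depend on $\delta$, because $\delta\le\frac12$.

Finally, we need an elementary property of flat mirrors. Consider a periodic table with finitely many segments per cell, each of length at most $\sqrt2$, any two having at most one common point. Some of the segments may be declared transparent. Let $V$ be the set of their endpoints and intersection points.

\begin{lemma}\label{lem:stab}
Let $0<w\le1$, and suppose that the trajectory of $(y,\theta)$ stays at distance at least $w$ from $V$ up to time $t+2$. Let
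\[
|y'-y|+(t+2)|\theta'-\theta|\le w/2 .
\]
Assume either that $y'=y$ lies on no segment, or that $y,y'$ lie on one transparent segment and $\theta,\theta'$ point to the same side of it. Then the sequence of segments met by the first trajectory during $(0,t]$ is an initial part of the sequence met by the trajectory of $(y',\theta')$.
\end{lemma}

The proof is given in Section \ref{sec:flat}.

\begin{proof}[Proof of Theorem \ref{th1}]
We begin with (ii). Partition $\M$ into at most $C\delta_k^{-2}$ rectangles of diameter at most $\delta_k$. Apply Corollary \ref{cor} to the functionals $1_R(z_0)1_{R'}(z_n)$, where $R,R'$ are such rectangles and $n\le\delta_k^{-1}$. Approximating $f$ and $g$ by constants on the rectangles, we obtain, for large $k$ and all $n\le\delta_k^{-1}$,
\[
\Big|\int f\,(g\circ F^n)\,d\nu-\sE_k[f(z_0)g(z_n)]\Big|\le C\|f\|\,\|g\|\,\delta_k .
\]
By Proposition \ref{prop:mix}(i), the covariance in (ii) is then at most
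\[
C\|f\|\,\|g\|\,(\delta_k+e^{-n/2b_k}).
\]
The choice $k=k'(n)$ is allowed for large $n$, by \eqref{levels}, and it gives (ii). In particular $F$ is ergodic.

We turn to (iii). The function $\kappa$ has mean zero and is constant on each of the four rectangles of $\M$. So the series \eqref{GK} converges absolutely. Apply Corollary \ref{cor} to the components of $\kappa(z_0)\otimes\kappa(z_n)$ for $n\le\delta_k^{-1}$. The terms with $|n|>\delta_k^{-1}$ contribute at most $C\delta_k$ to $\Sigma$, by (ii), and at most $C\delta_k$ to $\Sigma^k$, by Proposition \ref{prop:mix}(i). Hence
\begin{equation}\label{Sigmak}
|\Sigma-\Sigma^k|\le C\delta_k
\end{equation}
for large $k$. Since $\Sigma^k\ge c\,b_k^{-1}\mathrm{Id}$ and $b_k\delta_k\to0$, the matrix $\Sigma$ is positive definite.

Let $Y_n\in C([0,1];\R^2)$ be the interpolated process in Proposition \ref{prop:mix}(iii). Let $\Psi$ be a continuous function on this space with $|\Psi|\le1$. Apply Corollary \ref{cor} to the functionals $\Psi(Y_n)$, $n\le\delta_k^{-1}$, and take $k=k''(n)$. By \eqref{levels}, \eqref{Sigmak} and Proposition \ref{prop:mix}(iii), almost surely $\nu(\Psi(Y_n))$ converges to the mean of $\Psi$ for Brownian motion with covariance $\Sigma t$. Countably many functions $\Psi$ determine weak convergence, so the invariance principle holds for the sums of $\kappa\circ F^i$ under $\nu$.

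Since $F$ is ergodic, the same limit holds under every probability absolutely continuous with respect to $\nu$; this is the functional form of Eagleson's theorem \cite{Z}. During $[t_j,t_{j+1}]$ the position $X(t)$ is within a bounded distance of $\sum_{i\le j}\kappa(z_i)$. Also $t_j/j\to\bar\tau$ almost everywhere, by the ergodic theorem. This time change proves (iii).

It remains to prove (i). Let $\mathcal R$ be a finite partition of $\M$ into coordinate rectangles. Such partitions generate the Borel sets, so it is enough to show that $h_\nu(F,\mathcal R)=0$. For large $k$ put $n=\lfloor k^{-3}d_k^{-1}\rfloor$. Add to $\omega_k$ the sides of the cells as transparent segments, cut at the positions that bound the rectangles of $\mathcal R$. The set $V$ of this table has at most $C\delta_k^{-4}$ points per cell.

Call $z\in\M$ regular if its trajectory in $\omega_k$ has the following properties:
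\begin{itemize}
\item[(a)] it meets no later mirror up to time $t_n$;
\item[(b)] $t_n\le kn$;
\item[(c)] it stays at distance at least $\delta_k^6$ from $V$ up to time $kn+2$;
\item[(d)] the angles of $z_0,\dots,z_n$ differ by more than $\delta_k^8$ from the angles that bound the rectangles of $\mathcal R$.
\end{itemize}
By \eqref{typical} and \eqref{flux}, conditions (a) and (b) fail on a set of measure at most $C/k$. Condition (d) fails with probability at most $Cn\delta_k^8$.

As for (c), of two consecutive passages at least one lasts a time $d_k$. Indeed, a shorter passage meets no segment of $\omega_k$, and a straight line cannot cross the grid three times within a distance less than one. So at most $Ckn/d_k$ steps are involved. By \eqref{flux}, applied to the circles of radius $\delta_k^6$ around the points of $V$, condition (c) fails with probability at most $Cknd_k^{-1}\delta_k^2$. Altogether the irregular set has measure $p_k\to0$.

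Partition $\M$ into at most $C\delta_k^{-16}$ rectangles of diameter at most $\delta_k^8$, refining $\mathcal R$. By Lemma \ref{lem:stab}, two regular points in the same rectangle meet the same segments in the same order up to their $n$-th crossing. Their angles at corresponding crossings differ by at most $\delta_k^8$. By (a) and (d), their orbits under $F$ visit the same elements of $\mathcal R$ for $n$ steps. Consequently
\[
H_\nu\Big(\bigvee_{j<n}F^{-j}\mathcal R\Big)\le\log2+\log(C\delta_k^{-16})+p_k\,n\log|\mathcal R| .
\]
Now $\log(1/\delta_k)\le CB^k$, whereas $n\ge ck^{-3}(2B)^k$. Dividing by $n$ and letting $k\to\infty$, we obtain $h_\nu(F,\mathcal R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{th1}(iii), almost every accessible trajectory leaves the slab, in both directions of time. Hence the unique stationary solution is
\[
f_L(x,v)=\rho_1+(\rho_2-\rho_1)\,1\{\text{the trajectory of }(x,-v)\text{ leaves on the right}\}.
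\]
The horizontal component of the limit in Theorem \ref{th1}(iii) is a nondegenerate Brownian motion. Started at $u$, it leaves $(0,1)$ on the right with probability $u$, and the side of exit is an almost surely continuous function of the path. This proves \eqref{LE} when $g$ is a probability density, and then for all $g$ by linearity.

Reversing the velocity in the definition of the current and using \eqref{T}, we find for every $j$
\begin{equation}\label{JT}
J_L=-\frac4\pi\,(\rho_2-\rho_1)\,T_L .
\end{equation}
Take $k=k''(L^5)$, so that $b_k\le C(\log L)^{40}$. Consider the following two events: the particle enters on the left and leaves on the right within $L^5$ steps; the particle enters on the left and is still in the slab after $L^5$ steps. Apply Corollary \ref{cor} to their indicator functions, for all $L$ with $L^5\le\delta_k^{-1}$. At level $k$ the second event has probability at most $Cb_kL^{-3}$, by Proposition \ref{prop:slab} and Markov's inequality. Thus
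\[
|T_L-T_L^k|\le Cb_kL^{-3}+2\delta_k^{10}.
\]
Together with Proposition \ref{prop:slab} and \eqref{Sigmak}, this gives
\[
T_L=\frac{\Sigma_{11}}{2L}\Big(1+O\Big(\frac{(\log L)^{40}}L\Big)\Big).
\]
Since $\frac4\pi\cdot\frac12\Sigma_{11}=\phi D_{11}$, formula \eqref{FICK} follows from \eqref{JT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The process of level $0$ is now the homogeneous Boltzmann process. Let $C(n)$ be the $n$-th term of the series for $\Sigma$. For fixed $n$, Proposition \ref{prop:kin} with $k=0$ shows that $C(n)$ converges in $L^2$, as $\delta\to0$, to the corresponding term of $\Sigma^0$. For large $n$ we use instead $k=k'(n)$. By Propositions \ref{prop:mix} and \ref{prop:kin} and by \eqref{moments},
\[
\EE|C(n)|\le Ce^{-\sqrt n/2}+Cn^5\delta_{k'(n)}^{22}.
\]
By \eqref{levels}, the right hand side is dominated by a summable sequence which does not depend on $\delta$. Therefore $\Sigma\to\Sigma^0$ in $L^1$.

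The homogeneous process reaches the grid almost surely, so $\sE_0t_1=\pi/4$. For each $A$, Proposition \ref{prop:kin} gives $\int\min(\tau,A)\,d\nu\to\sE_0\min(t_1,A)$ in probability. Since $\bar\tau\le\pi/4$, it follows that $\bar\tau\to\pi/4$ and $\phi\to1$.

Thus $D\to2\Sigma^0/\pi$. By the time change used above, this is the diffusion matrix of the homogeneous process. Its value follows from the identity $\LL v=-\frac83\mu v$.
\end{proof}

\section{The Boltzmann processes}\label{sec4}

In this section $k$ and $\omega_k$ are fixed, and we write $P=P_k$ and $b=b_k$.

\subsection{Proof of Proposition \ref{prop:mix}}

Put $d=\min(d_k,10^{-2})$. The points of a cell at distance less than $d$ from its boundary form a frame, which is contained in $U_k$ and meets no segment of $\omega_k$. We obtain a lower bound on $P$ using only paths inside this frame.

Let $G\subset\M$ be the set of states whose straight continuation stays in the cell just entered for a time $d/2$. If $z\notin G$, the straight line cuts a corner of the cell, inside the frame, and the next crossing belongs to $G$. Hence
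\begin{equation}\label{G}
P(z,G)\ge e^{-\mu}\qquad(z\notin G).
\end{equation}

\begin{lemma}\label{lem:doeblin}
There are a number $a=cd^{18}\le e^{-\mu}$ and probability measures $\nu_e$, for $e\in\{\pm e_1,\pm e_2\}$, such that $\nu_e$ is carried by $G\cap\{\kappa=e\}$ and
\[
P(z,\cdot)\ge a\sum_e\nu_e\qquad\text{for all }z\in G.
\]
\end{lemma}

\begin{proof}
Take the cell $(0,1)^2$. Let $O_1,O_2,O_3,O_4$ be the discs of radius $d/4$ with centres
\[
(\tfrac d2,\tfrac d2),\qquad(1-\tfrac d2,\tfrac d2),\qquad(1-\tfrac d2,1-\tfrac d2),\qquad(\tfrac d2,1-\tfrac d2).
\]
The frame is the union of four rectangles, one along each side, and each rectangle contains two consecutive discs.

Suppose that a collision occurs at a point $y$ of one of these rectangles. Let $y'$ be another point of the rectangle, let $s=|y'-y|\le\sqrt2$, and let $\beta$ be the deflection which sends the particle from $y$ to $y'$. The probability density that the next collision occurs at $y'$, after a straight flight, is
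\begin{equation}\label{dens}
\frac14\sin\frac\beta2\cdot\frac{2\mu e^{-2\mu s}}s\ge c\sin\frac\beta2 .
\end{equation}
Let $O_i$ be a disc in the rectangle. The points with $\sin\frac\beta2\le c'd$ lie within distance $Cc'd$ of a line, so they occupy less than half of $O_i$ if $c'$ is small. The next collision therefore occurs in $O_i$ with probability at least $cd^3$, whatever $y$ and the incoming direction are.

Starting from $z\in G$, the particle has a first collision in the frame with probability at least $cd$. It then flies to a disc, and follows the discs in cyclic order until it has collided successively in $O_1$ and $O_2$. This requires at most five flights, so it happens with probability at least $cd^{16}$.

To go on to $O_3$ it must turn by nearly a right angle. By \eqref{dens}, the next collision point has density at least $c$ on $O_3$. There the new direction has density at least $c$ on the arc $\theta\in(-\pi/6,0)$, since the incoming direction is nearly vertical. With probability at least $c$ the particle then reaches the right side of the cell without further collisions. The exit state belongs to $G$ and has $\kappa=e_1$.

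Let $\nu_{e_1}$ be the image of the uniform law on $O_3\times(-\pi/6,0)$ under this last flight. We have shown that $P(z,\cdot)\ge cd^{18}\nu_{e_1}$. The other three measures are obtained by rotation, and the four have disjoint carriers.
\end{proof}

From \eqref{G} and the lemma we get $P^2(z,\cdot)\ge a^2\nu_{e_1}$ for every $z$. Since $(2B)^{36}\le B^{40}$, we have $a^{-2}\le b$ if $C_0$ is large. Doeblin's theorem gives (i).

Set $\chi=\sum_{n\ge1}P^n\kappa$, so that $\|\chi\|_\infty\le Cb$. The variables
\begin{equation}\label{mart}
\eta_i=\kappa(z_i)+\chi(z_i)-\chi(z_{i-1})
\end{equation}
are martingale differences bounded by $Cb$, and $\Sigma^k=\sE_k[\eta_1\otimes\eta_1]$.

Let $u$ be a unit vector, and choose $e\in\{e_1,e_2\}$ with $|u\cdot e|^2\ge\frac12$. If $z_0\in G$, the law of $(z_1,z_2)$ dominates $a^2(\nu_e+\nu_{-e})\otimes\nu_{e_1}$. On these two components,
\[
\eta_1+\eta_2=\pm e+e_1+\chi(z_2)-\chi(z_0).
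\]
Averaging the squares over the sign, we find that $(u\cdot(\eta_1+\eta_2))^2$ has conditional mean at least $a^2$. By \eqref{G} and the orthogonality of the increments, for every initial state
\begin{equation}\label{var}
\sE_k\big[(u\cdot(\eta_1+\eta_2+\eta_3))^2\,\big|\,z_0\big]\ge c/b .
\end{equation}
This proves (ii).

For (iii), the sums of $\kappa(z_i)$ and of $\eta_i$ differ by at most $Cb=o(\sqrt n)$, and the increments are $o(\sqrt n)$. The conditional covariance $q(z)=\sE_k[\eta_1\otimes\eta_1\,|\,z_0=z]$ is bounded by $Cb^2$. By (i), for $j\le n$,
\[
\sE_k\Big|\frac1n\sum_{i<j}\big(q(z_i)-\Sigma^k\big)\Big|^2\le\frac{Cb^5}n\longrightarrow0 .
\]
A triangular array of martingale differences whose increments vanish uniformly, and whose conditional covariances add up to $\Sigma t$ in probability, converges to Brownian motion with that covariance \cite[Theorem 7.1.4]{EK}. This gives (iii).
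\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:slab}}

Observe the horizontal component of the martingale \eqref{mart} every three steps, until the particle has left the slab. It is bounded by $L+Cb$ up to that time. By \eqref{var} and optional stopping, the mean number of steps is at most $Cb(L+b)^2$.

Let $P^*$ be the adjoint of $P$ in $L^2(\nu)$. It is conjugate to $P$ by reversal of the velocity, so it also satisfies Proposition \ref{prop:mix}(i). Put
\[
g=\sum_{n\ge0}(P^*)^n\xi,\qquad\psi=P^*g=g-\xi .
\]
Then $\|\psi\|_\infty\le Cb$. Since $\nu(\xi=1)=\nu(\xi=-1)=\frac14$, we also have
\begin{equation}\label{half}
\tfrac14+\int\xi\psi\,d\nu=\tfrac12\Sigma^k_{11}.
\end{equation}

The Markov property gives, for $1\le j\le L$,
\[
\int g\,h_j\,d\nu=\int\psi(z)\,h_{j+\xi(z)}(z)\,d\nu .
\]
We subtract $\int\psi h_j\,d\nu$ and sum over $j$. The right hand side telescopes, and we obtain
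\begin{align*}
\sum_{j=1}^L\int\xi h_j\,d\nu&=\int_+\psi\,(1-h_1)-\int_-\psi\,h_L\\
&=\int\xi\psi\,d\nu-\int_+\psi\,h_1+\int_-\psi\,(1-h_L).
\end{align*}
Summing \eqref{T} over $j=0,\dots,L$ shows that the left hand side equals $(L+1)T_L^k-\frac14$. The cases $j=0$ and $j=L$ of \eqref{T} read
\[
\int_+h_1=\int_-(1-h_L)=T_L^k .
\]
Hence the last two integrals above are each at most $\|\psi\|_\infty T_L^k$ in absolute value. The claim follows from \eqref{half}.
\hfill$\Box$

\section{The kinetic description}\label{sec5}

\subsection{Flat mirrors}\label{sec:flat}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Join the two initial states by a segment $(y_\lambda,\theta_\lambda)$, $\lambda\in[0,1]$. Suppose that the trajectory with parameter $\lambda$ avoids $V$ up to time $t+2$. It then meets the segments finitely many times, transversally and at interior points. For nearby values of $\lambda$ the same encounters occur in the same order, except possibly at the final time.

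After unfolding the reflections, these trajectories are the straight lines $y_\lambda+s(\cos\theta_\lambda,\sin\theta_\lambda)$. The folding map is $1$-Lipschitz. So the position at each time $s\le t+2$ is a Lipschitz function of $\lambda$, with constant at most $w/2$. By continuation in $\lambda$, all the trajectories stay at distance at least $w/2$ from $V$.

Thus an encounter can appear or disappear only at time $t+2$. The time of a given encounter is the distance from $y_\lambda$ to a point of a fixed unfolded segment, so it varies by at most $\sqrt2+\frac12<2$. The encounters that occur before time $t$ for $\lambda=0$ therefore persist for all $\lambda$.
\end{proof}

The next lemma bounds the chance of hitting a small target. Its estimate is polynomial in all the parameters, whatever the position of the mirrors. Let $V_k$ be the set of endpoints and intersection points of $\omega_k$. Given $t\ge1$, $w\le1$ and $R\ge1$, call a state \emph{stable} if its billiard trajectory in $\omega_k$ stays at distance at least $w$ from $V_k$ up to time $t+2$ and has at most $R$ reflections up to time $t$.

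\begin{lemma}\label{lem:target}
Let $y\in U_k$, $x\in\TT$ and $\rho,\eta>0$. Let $\Theta(y,x;\rho,\eta)$ be the set of directions $\theta$ for which $(y,\theta)$ is stable and its billiard trajectory comes within distance $\rho$ of $x$ at some time in $[\eta,t]$. Then
\[
|\Theta(y,x;\rho,\eta)|\le C\,\frac{t^3R}{w}\,\frac\rho\eta .
\]
\end{lemma}

\begin{proof}
We may assume that $\rho\le\eta/2\le t/2$. Divide the circle into at most $Ct/w$ arcs of length at most $w/(2t+4)$. By Lemma \ref{lem:stab}, for two stable directions in one arc, one of the two sequences of reflections up to time $t$ is an initial part of the other. So there are isometries $\gamma_0,\dots,\gamma_J$ of the plane, with $J\le R$, depending only on the arc, such that between the $j$-th reflection and the next the position is
\[
\gamma_j\big(y+s(\cos\theta,\sin\theta)\big).
\]
If $\theta\in\Theta$, the ray from $y$ with direction $\theta$ passes within distance $\rho$ of a point of some lattice $\gamma_j^{-1}(x+\Z^2)$. The distance of this point from $y$ lies between $\eta/2$ and $2t$. Each lattice has at most $Ct^2$ such points, and each point accounts for a set of directions of measure at most $C\rho/\eta$.
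\end{proof}

\subsection{Proof of Proposition \ref{prop:kin}}

Fix $\omega_k$ and write $\ep=\delta_{k+1}$ and $N=N_k+1$. Take two independent paths of the Boltzmann process of level $k$, each started from $\nu$ and stopped at its $n$-th crossing.

To each collision we attach a \emph{virtual needle}. If the collision occurs at a point of $W_j$, $j>k$, this is a needle of length $\delta_j$ through that point, with the direction that produces the given deflection. The relative position $u\in[0,1]$ of the collision point along the needle is chosen uniformly. We call the pair of paths \emph{good} if the virtual needles are disjoint and each of them is met by the paths only at its own collision.

\begin{lemma}\label{lem:bad}
The pair is good except with probability at most $Cn^{10}N^3\ep^{1/21}$.
\end{lemma}

We postpone the proof to Section \ref{sec:bad}. Consider now two independent initial states with law $\nu$, and their trajectories in the same full table. Let $\mathbb Q$ be the law of this pair, up to the $n$-th crossings, averaged over the generations after the $k$-th.

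We follow Gallavotti's change of variables. Describe a needle of generation $j$, hit by a particle with direction $\theta$, by the time $s$ of the hit, the deflection $\beta$ and the relative position $u$. Then
\begin{equation}\label{change}
\mu\delta_j^{-1}dc\,d\alpha=\mu\,|\sin(\alpha-\theta)|\,ds\,d\alpha\,du=\frac\mu2\sin\frac\beta2\,ds\,d\beta\,du .
\end{equation}

Take a good pair with $q$ collisions, and suppose that its virtual needles are present in the Poisson processes. The true trajectories coincide with this pair provided that, for each $j>k$, no other needle of generation $j$ meets the paths inside $W_j$ or meets a virtual needle of generation $j$. The second condition ensures that the virtual needles are not discarded. By \eqref{change}, the excluded needles have total intensity at most $2\mu T+2\mu\ep q$, where $T$ is the time spent by the two paths in $U_k$.

The multivariate Mecke formula \cite[Theorem 4.4]{LP} now shows that, on good pairs, $\mathbb Q$ dominates the measure
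\[
e^{-2\mu\ep q}\,e^{-2\mu T}\prod_{i=1}^q\frac\mu2\sin\frac{\beta_i}2\,ds_i\,d\beta_i\,du_i ,
\]
integrated over the initial states and over the $u_i$. Apart from the factor $e^{-2\mu\ep q}$, this is the law of the two Boltzmann paths. By \eqref{flux}, the mean of $q$ is at most $4\mu n$. Since both laws are probabilities, Lemma \ref{lem:bad} shows that their total variation distance is at most
\[
\Delta=Cn^{10}N^3\ep^{1/21}.
\]
Testing on $\Phi$ of one path, and on the product of $\Phi$ over the two paths, we obtain
\[
\big|\EE[\nu(\Phi)\,|\,\omega_k]-\sE_k\Phi\big|\le2\Delta,\qquad\big|\EE[\nu(\Phi)^2\,|\,\omega_k]-(\sE_k\Phi)^2\big|\le2\Delta .
\]
The proposition follows by expanding the square.
\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:bad} (the control of the bad events)}\label{sec:bad}

A virtual needle lies within distance $\ep$ of its collision point. By \eqref{flux}, one path has on average at most $2\mu n$ collisions, and the other path comes within $2\ep$ of any given point with probability at most $Cn\ep$. So the interactions between the two paths have probability at most $Cn^2\ep$.

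It remains to consider a single path. Let $s_1<s_2<\dots$ be its collision times and $x_1,x_2,\dots$ its collision points. The path has the same law as its time reversal. Hence it is enough to bound the probability that two virtual needles meet, or that a virtual needle is met again \emph{after} its collision.

Put $\zeta=\ep^{1/21}$. We may assume that $n\zeta\le\frac1{10}$, for otherwise there is nothing to prove. Set
\[
t=\frac n\zeta,\qquad w=\frac\zeta{ntN^2},\qquad R=\frac{ntN}\zeta,\qquad\eta_1=\frac\zeta n,\qquad\eta_2=\sqrt{\ep\eta_1}.
\]
Then $\ep\le\eta_2\le\eta_1\le\frac1{10}$. We discard the following events.
\begin{itemize}
\item[(E1)] $t_n>t$.
\item[(E2)] Two collisions occur within a time $\eta_1$, or a collision occurs within distance $\eta_1$ of the complement of $U_k$.
\item[(E3)] The outgoing state of some collision is not stable.
\item[(E4)] For some $i\le j$ with $s_j\le t$, the outgoing direction at the $j$-th collision belongs to $\Theta(x_j,x_i;2\eta_2,\eta_1)\cup\Theta(x_j,x_i;\ep,\eta_2)$.
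\end{itemize}

By \eqref{flux}, the events (E1) and (E2) have probability at most $C\zeta$. The billiard flow in $\omega_k$ preserves $m$, the set $V_k$ has at most $CN^2$ points per cell, and the segments have total length at most $\sqrt2N$. Therefore the set of states which are not stable has measure at most $Ct(N^2w+N/R)$. By \eqref{flux} again, (E3) has probability at most $C\zeta$.

For (E4), condition on the path up to time $s_j$, including the position $x_j$. The outgoing direction has density at most $\frac14$. The collision rate is at most $2\mu$, so the mean number of pairs $i\le j$ with $s_j\le t$ is at most $Ct^2$. By Lemma \ref{lem:target}, the probability of (E4) is at most
\[
C\,\frac{t^5R}w\Big(\frac{\eta_2}{\eta_1}+\frac\ep{\eta_2}\Big)\le Cn^{19/2}N^3\zeta^{-19/2}\ep^{1/2}=Cn^{19/2}N^3\zeta .
\]

Suppose now that none of these events occurs. Between two collisions the path is a billiard trajectory in $\omega_k$. We first note that
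\begin{equation}\label{apart}
|x_j-x_i|>2\eta_2\qquad\text{for }i<j.
\end{equation}
Otherwise the flight from $x_{j-1}$, which lasts a time between $\eta_1$ and $t$, would end within distance $2\eta_2$ of $x_i$, and (E4) would occur. In particular the virtual needles are disjoint.

Suppose that the $i$-th needle is met at a time $s>s_i$, and let $j\ge i$ be the last collision strictly before $s$. There are three cases.
\begin{itemize}
\item If $s-s_j\ge\eta_2$, then (E4) occurs.
\item If $s-s_j<\eta_2$ and $j>i$, then $|x_j-x_i|\le\eta_2+\ep\le2\eta_2$, contrary to \eqref{apart}.
\item If $s-s_j<\eta_2$ and $j=i$, then the path is straight during $[s_i,s]$, because (E2) does not occur. It leaves the needle transversally and is too short to wind around the torus, so it cannot meet the needle again.
\end{itemize}
All three cases are excluded, and the lemma is proved.
\hfill$\Box$

\end{document}
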